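\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\mrg}{\mathrm{merge}}

\title{Recognizing $k$-leaf powers from the depths of the leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is a $k$-leaf power when its vertices can be placed at the leaves of a
tree so that the adjacent pairs are precisely those within distance $k$. Lafond
proved that these graphs can be recognized in polynomial time for each fixed $k$,
with an exponent that is a tower function of $k$. We give a short, self-contained
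proof of this theorem. Our algorithm runs in time $2^{O(k^5)}n^8$, so it also
shows that the problem is fixed-parameter tractable in $k$.

The idea is to search only for the depths of the leaves. An assignment of depths
comes from a suitable tree exactly when it passes a connectivity test, and an
assignment that passes can be found by dynamic programming along a tree for the
graph with one vertex removed.
\end{abstract}

\section{Introduction}

Suppose that all we know about a set of species is which pairs are closely
related, and that we want an evolutionary tree explaining this information.
Nishimura, Ragde and Thilikos~\cite{NRT} formalized the task as follows. A
\emph{$k$-leaf root} of a graph $G$ is a tree with leaf set $V(G)$ in which two
distinct leaves are within distance $k$ exactly when they are adjacent in $G$.
Graphs that have such a tree are called \emph{$k$-leaf powers}.

Whether $k$-leaf powers can be recognized in polynomial time for every fixed $k$
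was open for twenty years, until Lafond~\cite{Lafond} showed that they can. His
proof is long and technical. The purpose of this paper is to give a simple one.

\subsection{Related work}

The cases $k=3$ and $k=4$ were solved in~\cite{NRT}, and later in linear
time~\cite{BL,BLS}. Chang and Ko~\cite{CK} handled $k=5$, and Ducoffe~\cite{Ducoffe}
handled $k=6$. When $k$ is part of the input, the problem is NP-complete~\cite{DLN}.

Gurski and Wanke~\cite{GW} showed that $k$-leaf powers have bounded clique-width.
This does not directly yield a recognition algorithm, because the internal nodes
of the desired tree are not part of the input. Eppstein and Havvaei~\cite{EH}
overcame this obstacle for graphs of bounded degeneracy, using depths modulo $k$
to embed the tree in the product of $G$ with a cycle.

Lafond~\cite{Lafond} reduces the general case to that of bounded degree. He shows
that a node of very large degree in a $k$-leaf root forces $G$ to contain many
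similar pieces, and proves, by inserting one tree into another, that one piece can
be deleted. The pieces are found by exhaustive search, and are compared through a
dynamic program that enumerates partial leaf roots along a tree decomposition. The
running time is $n^{F(k)}$ for a tower function $F$. We know of no other proof of
his theorem, and this is still the bound quoted in recent work~\cite{CR}.

\subsection{Our contributions}

We show that one can decide in time $2^{O(k^5)}n^8$ whether an $n$-vertex graph is
a $k$-leaf power, and find a $k$-leaf root if it is (Theorem~\ref{thm:main}). This
implies Lafond's theorem. It also answers two questions from the conclusion
of~\cite{Lafond}: the problem is fixed-parameter tractable in $k$, and the tower
function can be avoided.

The proof makes no distinction between small and large degrees, and never compares
or glues partial trees. It uses no external result, not even the chordality of
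leaf powers.

Several of its ingredients are known. Fixing the distances to a root is a classical
way to turn a question on tree metrics into one on ultrametrics (the Farris
transform; see Agarwala et al.~\cite{ABFPT}). Farach, Kannan and Warnow~\cite{FKW}
showed how to find an ultrametric between given lower and upper bounds, and the
tree in Theorem~\ref{thm:char} is the single-linkage hierarchy that underlies this
approach. Grouping leaves by their distance to a node, as we do in
Lemma~\ref{lem:count}, is the reason for bounded clique-width. This grouping and
the use of a closest leaf both appear in~\cite{Lafond}, from which we also borrow
the word \emph{signature}. Finally, adding vertices one at a time and using the
previous solution as a guide is the iterative compression method of Reed, Smith
and Vetta~\cite{RSV}. What we add is the choice of depths as the only unknowns,
and the observation that the resulting condition can be checked within windows of
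$2k$ consecutive depths (Lemma~\ref{lem:local}).

\subsection{Overview of our algorithm}

The argument has three steps.
\begin{enumerate}
\item \emph{Replace the tree by its depths.} Once each vertex has a depth, an edge
requires its ends to have a deep common ancestor, and a non-edge forbids it. These
requirements are incompatible when a walk of edges forces together two vertices
that a non-edge keeps apart. Provided that adjacent vertices have nearby depths,
this is the only obstruction (Section~\ref{sec:depths}).

\item \emph{Summarize partial assignments.} To detect such a walk, the rest of the
graph only needs to know which types of vertices in a set $X$ are joined by walks
inside $X$. We keep one assignment on $X$ for each such summary. There are few
summaries when $X$ hangs from a node of a $k$-leaf root of $G-v$, for some vertex
$v$ (Section~\ref{sec:signatures}).

\item \emph{Add one vertex at a time.} Working upwards in a $k$-leaf root of $G-v$,
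we find depths for $G$, and from them build a new tree (Section~\ref{sec:together}).
\end{enumerate}

\section{Preliminary notions}

Graphs are finite and simple. We write $N(x)$ for the neighborhood of $x$ in $G$,
and $\dist_G$ and $\dist_T$ for distances in a graph $G$ and a tree $T$. A walk may
repeat vertices and edges, and may have length zero. Its edges are counted with
multiplicity. For functions $f$ and $g$ with disjoint domains, $f\cup g$ is their
common extension.

As in~\cite{Lafond}, trees are rooted and a \emph{leaf} is a node without children.
We assume $k\ge2$, the case $k=1$ being trivial. Rooting then does not affect the
class of $k$-leaf powers. Indeed, an unrooted tree with at least two nodes can be
rooted at an internal node (subdivide it first if it is a single edge), and in the
other direction we can delete the root for as long as it has exactly one child. We
allow the root to have any integer \emph{depth}. The depth of any other node is
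one more than that of its parent.

Induced subgraphs of $k$-leaf powers are $k$-leaf powers: keep only the desired
leaves and their ancestors. Also, $k$-leaf roots of the components of a graph can
be combined by attaching them to a new root with paths of length $k$. It is
therefore enough to treat connected graphs. In Sections~\ref{sec:depths}
and~\ref{sec:signatures}, $G=(V,E)$ is a connected graph on $n$ vertices, and
$D=\{0,1,\dots,kn\}$.

\section{Recovering a $k$-leaf root from its depths}\label{sec:depths}

\subsection{Valid functions}

Let $X\subseteq V$ and $h:X\to\mathbb Z$. We call $h(x)$ the \emph{depth} of $x$,
and define the \emph{weight} of a pair of distinct vertices $x,y\in X$ as
\[
  w(x,y)=\left\lceil \frac{h(x)+h(y)-k}{2}\right\rceil .
\]
Directly from this definition,
\begin{equation}\label{eq:near}
  |h(x)-h(y)|\le k-2 \iff w(x,y)<\min\{h(x),h(y)\}.
\end{equation}
To see what the weight means, suppose that $h$ gives the depths of the leaves of a
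tree $T$, and let $\ell(x,y)$ be the depth of the lowest common ancestor of $x$ and
$y$. Then $\dist_T(x,y)=h(x)+h(y)-2\ell(x,y)$, and so
\begin{equation}\label{eq:lca}
  \dist_T(x,y)\le k \iff \ell(x,y)\ge w(x,y).
\end{equation}

For each integer $i$, the \emph{level graph} $H_i(h)$ has vertex set
$\{x\in X: i<h(x)\le i+2k\}$. Two distinct vertices $x,y$ of this set are joined by
\begin{itemize}
\item a \emph{blue} edge if $xy\in E$ and $w(x,y)\ge i$;
\item a \emph{red} edge if $xy\notin E$ and $w(x,y)\le i$.
\end{itemize}
Informally, the ends of a blue edge must share their ancestor at depth $i$, and the
ends of a red edge must not. A \emph{conflict} of $h$ at level $i$ is a closed walk
in $H_i(h)$ with exactly one red edge.

\begin{definition}
A function $h:X\to\mathbb Z$ is \emph{valid} if
\begin{enumerate}
\item[(V1)] $|h(x)-h(y)|\le (k-2)\,\dist_G(x,y)$ for all $x,y\in X$; and
\item[(V2)] $h$ has no conflict at any level.
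\end{enumerate}
\end{definition}

Validity is preserved by restricting $h$ to a subset and by adding an integer
constant to $h$. When $X=V$, it suffices to check (V1) on the edges of $G$. By
(V1), every valid function can be shifted so that its values lie in $D$.

\subsection{Constructing the tree}

A level graph sees only $2k$ consecutive depths. We first show that nothing is lost
by this. Given $h:V\to\mathbb Z$, call a path $x_0,\dots,x_m$ of $G$ with $m\ge2$
\emph{bad} if $x_0x_m\notin E$ and each of its edges has weight at least
$w(x_0,x_m)$.

\begin{lemma}\label{lem:local}
If $h:V\to\mathbb Z$ is valid, then there is no bad path.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $P=x_0,\dots,x_m$ be shortest among all bad paths, and put
$i=w(x_0,x_m)$. We show that all vertices of $P$ lie in $H_i(h)$. The edges of $P$
are then blue and $x_0x_m$ is red, contradicting (V2).

Each vertex of $P$ is an end of an edge of weight at least $i$, so its depth exceeds
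$i$, by (V1) and~\eqref{eq:near}. Since $h(x_0)+h(x_m)\le 2i+k$, it follows that
both ends of $P$ have depth less than $i+k$.

Let $x_j$ be a deepest vertex of $P$, and suppose that $h(x_j)>i+2k$. Then $x_j$ is
not an end of $P$. By (V1), the vertices $a=x_{j-1}$ and $b=x_{j+1}$ have depth more
than $i+k$. Hence they are not ends of $P$ either, and $w(a,b)\ge i$. If $ab\in E$,
then skipping $x_j$ gives a shorter bad path. If $ab\notin E$, then $a,x_j,b$ is a
shorter bad path, because $h(x_j)\ge\max\{h(a),h(b)\}$ implies that $w(a,x_j)$ and
$w(x_j,b)$ are at least $w(a,b)$. Both cases contradict the choice of $P$, so
$h(x_j)\le i+2k$.
\end{proof}

\begin{theorem}\label{thm:char}
The graph $G$ is a $k$-leaf power if and only if there is a valid function
$h:V\to D$. Given such a function, a $k$-leaf root with $O(kn^2)$ nodes can be
built in time $O(kn^3)$.
\end{theorem}

\begin{proof}
($\Rightarrow$) Let $h$ give the depths of the leaves in a $k$-leaf root. For
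$xy\in E$ we have $w(x,y)\le\ell(x,y)<\min\{h(x),h(y)\}$, by~\eqref{eq:lca} and
because $x$ and $y$ are distinct leaves. So (V1) follows from~\eqref{eq:near}.

A conflict at level $i$ would consist of a red edge $ab$ and a blue walk from $a$
to $b$. Every edge $xy$ of that walk has $\ell(x,y)\ge w(x,y)\ge i$. Since
$\ell(x,z)\ge\min\{\ell(x,y),\ell(y,z)\}$ for any leaves $x,y,z$, we get
$\ell(a,b)\ge i\ge w(a,b)$. Then $ab\in E$ by~\eqref{eq:lca}, which is impossible
for a red edge. Thus $h$ is valid, and we may shift it into $D$.

\medskip\noindent
($\Leftarrow$) Let $h:V\to D$ be valid. All depths and weights exceed $-k$. For
$i>-k$, let $G_i$ consist of the vertices of depth at least $i$ and the edges of
$G$ of weight at least $i$. By (V1) and~\eqref{eq:near}, the ends of these edges
have depth more than $i$. So $G_i$ is a graph in which the vertices of depth
exactly $i$ are isolated. Moreover, $G_{i+1}$ is a subgraph of $G_i$.

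Define a tree $T$ with a root at depth $-k$, and with a node $(i,C)$ at depth $i$
for each $i>-k$ and each component $C$ of $G_i$. The parent of $(i,C)$ is the root
if $i=-k+1$. Otherwise it is $(i-1,C')$, where $C'$ is the component of $G_{i-1}$
containing $C$. A node $(i,C)$ has a child exactly when $C$ contains a vertex of
depth more than $i$. The leaves are therefore the nodes $(h(x),\{x\})$ for $x\in V$,
and we identify each with its vertex $x$.

The ancestors of $x$ other than the root are the nodes $(i,C)$ with $x\in C$.
By~\eqref{eq:lca}, distinct vertices $x,y$ thus satisfy $\dist_T(x,y)\le k$ if and
only if they lie in the same component of $G_{w(x,y)}$. If $xy\in E$ they do, since
$xy$ is an edge of that graph. If $xy\notin E$ they do not, by
Lemma~\ref{lem:local}. Hence $T$ is a $k$-leaf root of $G$. To build it, we compute
the components of $O(kn)$ graphs with at most $n$ vertices each.
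\end{proof}

\section{Computing representative sets of valid functions}\label{sec:signatures}

\subsection{Types and signatures}

Let $X\subseteq V$ and $f:X\to D$. The \emph{type} of $x\in X$ under $f$ is the pair
$(f(x),\,N(x)\setminus X)$. We call $x$ a \emph{boundary vertex} if
$N(x)\setminus X\ne\emptyset$. A level $i$ is \emph{active} for $f$ if $H_i(f)$
contains a boundary vertex.

\begin{definition}
The \emph{signature} $\sig(f)$ is the set of all tuples $(i,\alpha,\beta,r)$ such
that $i$ is active for $f$, $r\in\{0,1\}$, and $H_i(f)$ has a walk with exactly $r$
red edges from a vertex of type $\alpha$ to a vertex of type $\beta$.
\end{definition}

The ends of these walks need not be boundary vertices. We now show that valid
functions with equal signatures are interchangeable.

\begin{lemma}\label{lem:exchange}
Let $f,f':X\to D$ be valid with $\sig(f)=\sig(f')$, and let $g:V\setminus X\to D$.
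If $f\cup g$ is valid, then so is $f'\cup g$.
\end{lemma}

\begin{proof}
Both $f'$ and $g$ are valid, so we only need to consider edges and conflicts that
meet both $X$ and $V\setminus X$.

For (V1), let $xy\in E$ with $x\in X$ and $y\notin X$. As $x$ is a boundary vertex,
the walk of length zero at $x$ contributes a tuple to $\sig(f')$ at level $f'(x)-1$.
This tuple is also in $\sig(f)$, so some $u\in X$ has the same type under $f$ as $x$
has under $f'$. Then $uy\in E$, and $|f'(x)-g(y)|=|f(u)-g(y)|\le k-2$.

For (V2), suppose that $W$ is a conflict of $f'\cup g$ at level $i$ that meets both
sides. Being closed, $W$ crosses between the sides at least twice, so it crosses
along a blue edge. The end of this edge in $X$ is a boundary vertex, and hence $i$
is active for $f'$.

Start $W$ at a vertex outside $X$. Each maximal subwalk of $W$ inside $X$
contributes a tuple to $\sig(f')=\sig(f)$. Replace it by a walk in $H_i(f)$ with the
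same first type, the same last type and the same number of red edges. For a fixed
$y\notin X$, the presence and color of an edge between $y$ and $x\in X$ at level $i$
depend only on the type of $x$. So the new subwalks are joined to the rest of $W$
by edges of the same colors as before. We obtain a conflict of $f\cup g$, a
contradiction.
\end{proof}

Next we identify sets that have few signatures. A \emph{block} of a tree is the set
of all leaves descending from some of the children of one internal node. (A node
counts as its own descendant.)

\begin{lemma}\label{lem:count}
Let $v\in V$, let $T$ be a $k$-leaf root of $G-v$, and let $X$ be a block of $T$.
Then $N(x)\setminus X$ takes at most $2k$ values as $x$ ranges over $X$, and the
valid functions $X\to D$ have at most $M=(kn+1)^2\,2^{256k^5}$ distinct signatures.
\end{lemma}

\begin{proof}
Let $t$ be the node that defines $X$, and put $Y=V\setminus(X\cup\{v\})$. For
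$x\in X$ and $y\in Y$, the path from $x$ to $y$ in $T$ passes through $t$, so
\begin{equation}\label{eq:cut}
  xy\in E\iff \dist_T(x,t)+\dist_T(t,y)\le k .
\end{equation}
Thus $N(x)\setminus X$ is determined by $\min\{\dist_T(x,t),k\}\in\{1,\dots,k\}$ and
by whether $xv\in E$. This proves the first statement.

The set of boundary vertices is $B_1\cup B_2$, where $B_1=N(v)\cap X$ and $B_2$
consists of the vertices of $X$ with a neighbor in $Y$. By~\eqref{eq:cut}, a vertex
of $Y$ closest to $t$ is adjacent to all of $B_2$. Hence, for $j=1,2$, any two
vertices of $B_j$ have a common neighbor in $G$.

Let $f:X\to D$ be valid, and let $p_j\in D$ be its minimum on $B_j$, or $0$ if $B_j$
is empty. By (V1), $f$ maps $B_j$ into $[p_j,\,p_j+2k)$. Every active level
therefore lies in one of the two intervals $[p_j-2k,\,p_j+2k)$.

There are at most $(kn+1)^2$ choices for $(p_1,p_2)$. Each choice leaves at most
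$8k$ possible active levels, and each level allows at most $2k\cdot2k$ types. So,
given $(p_1,p_2)$, the signature is a subset of a fixed set of at most
$8k\cdot(4k^2)^2\cdot2=256k^5$ tuples.
\end{proof}

\subsection{Merging representative sets}

A set $Q$ of valid functions $X\to D$ is \emph{representative for $X$} if, for every
valid $h:V\to D$, there is $f\in Q$ such that $f\cup h|_{V\setminus X}$ is valid.

Let $Q_1$ and $Q_2$ be representative for disjoint sets $X_1$ and $X_2$. To compute
$\mrg(Q_1,Q_2)$, form all functions $f_1\cup f_2$ with $f_1\in Q_1$ and $f_2\in Q_2$,
discard those that are not valid, and keep one of the others for each signature
that occurs.

\begin{lemma}\label{lem:merge}
The set $\mrg(Q_1,Q_2)$ is representative for $X_1\cup X_2$.
\end{lemma}

\begin{proof}
Let $h:V\to D$ be valid. While keeping it valid, we can replace its values on $X_1$
by some $f_1\in Q_1$, and then its values on $X_2$ by some $f_2\in Q_2$. The
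restriction $f_1\cup f_2$ of the resulting function is valid, so $\mrg(Q_1,Q_2)$
contains a valid $f$ with the same signature. By Lemma~\ref{lem:exchange}, replacing
$f_1\cup f_2$ by $f$ again preserves validity.
\end{proof}

\section{Putting it all together}\label{sec:together}

The following procedure adds one vertex. The old tree $T$ only determines the order
of the merges, and the new tree need not resemble it.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Procedure} $\mathrm{extend}(G,v,T)$

\smallskip
\emph{Input:} a connected graph $G=(V,E)$ on $n\ge2$ vertices, a vertex $v$, and a
$k$-leaf root $T$ of $G-v$.
\begin{enumerate}
\item For each $x\in V$, let $Q[\{x\}]$ be the set of all functions $\{x\}\to D$.
\item Process the internal nodes of $T$ from the bottom up. At a node whose child
subtrees have leaf sets $L_1,\dots,L_q$, compute for $j=2,\dots,q$
\[
  Q[L_1\cup\dots\cup L_j]=\mrg\bigl(Q[L_1\cup\dots\cup L_{j-1}],\,Q[L_j]\bigr).
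\]
\item If $f\cup g$ is valid for some $f\in Q[V\setminus\{v\}]$ and $g\in Q[\{v\}]$,
return the tree built from $f\cup g$ by Theorem~\ref{thm:char}. Otherwise, reject.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:main}
Given a graph $G$ on $n$ vertices and an integer $k\ge2$, one can decide in time
$2^{O(k^5)}n^8$ whether $G$ is a $k$-leaf power, and construct a $k$-leaf root if it
is. In particular, $k$-leaf powers can be recognized in polynomial time for every
fixed $k$.
\end{theorem}

\begin{proof}
We may assume that $G$ is connected. Order its vertices $v_1,\dots,v_n$ by
breadth-first search, so that each $G^{(j)}=G[\{v_1,\dots,v_j\}]$ is connected. Let
$T_1$ be the tree with the single node $v_1$. For $j=2,\dots,n$, compute
$T_j=\mathrm{extend}(G^{(j)},v_j,T_{j-1})$. Reject if some call rejects, and
otherwise return $T_n$.

\medskip\noindent
\emph{Correctness.} Consider one call. The sets of Step~1 are clearly
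representative, so all sets of Step~2 are representative by Lemma~\ref{lem:merge}.
In particular, this holds for $Q[V\setminus\{v\}]$. Step~3 therefore finds a valid
function $V\to D$ whenever one exists. By Theorem~\ref{thm:char}, the call returns a
$k$-leaf root of its input graph if there is one, and rejects otherwise. If a call
rejects, then $G$ is not a $k$-leaf power, since the class is closed under induced
subgraphs.

\medskip\noindent
\emph{Complexity.} Each call performs fewer than $n$ merges. Every union formed in
Step~2 is a block, so by Lemma~\ref{lem:count} each set $Q[X]$ has at most
$M=2^{O(k^5)}n^2$ members. Thus each merge, and also Step~3, examines at most $M^2$
functions.

Each function can be examined in time $k^{O(1)}n^2$, as follows. We compute all
distances in the graph once per call, and number the at most $2k$ sets
$N(x)\setminus X$ once per block. Checking (V1) then takes time $O(n^2)$. Every
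vertex lies in $2k$ level graphs, so the non-empty level graphs have total size
$O(kn^2)$. In each of them we compute the components formed by the blue edges.
Condition (V2) holds exactly when no red edge has both ends in one component. At an
active level, the tuples with $r=0$ come from pairs of types that occur in one
component, and those with $r=1$ from pairs of types that occur in two components
joined by a red edge. A level has at most $4k^2$ types, so the signature is obtained
within the stated time. A signature has $O(k^5)$ tuples, and sorting to remove
duplicates costs $k^{O(1)}\log n$ per function.

The precomputations and the construction of the trees are negligible in comparison.
Over the $n-1$ calls, the total time is
\[
  n\cdot n\cdot M^2\cdot k^{O(1)}n^2=2^{O(k^5)}n^8. \qedhere
\]
\end{proof}

\section{Conclusion}

We have favored a short proof over a good running time, and several questions
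remain.
\begin{itemize}
\item Can the dependence on $k$ be reduced to $2^{O(k\log k)}$, or to $2^{O(k)}$?
Lemma~\ref{lem:count} treats a signature as an arbitrary set of tuples and ignores
the relations between levels. A polynomial dependence is impossible unless
$\mathrm{P}=\mathrm{NP}$~\cite{DLN}.
\item Can $k$-leaf powers be recognized in linear time for every fixed $k$?
\item Is there a similar algorithm when edges represent distances in a fixed
interval $[k_1,k_2]$? A non-edge may then be either too close or too far, so it no
longer gives a single bound on the depth of a common ancestor.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ABFPT}
R.~Agarwala, V.~Bafna, M.~Farach, M.~Paterson, and M.~Thorup.
On the approximability of numerical taxonomy (fitting distances by tree metrics).
\emph{SIAM Journal on Computing}, 28:1073--1085, 1999.

\bibitem{BL}
A.~Brandst\"adt and V.~B. Le.
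Structure and linear time recognition of 3-leaf powers.
\emph{Information Processing Letters}, 98:133--138, 2006.

\bibitem{BLS}
A.~Brandst\"adt, V.~B. Le, and R.~Sritharan.
Structure and linear-time recognition of 4-leaf powers.
\emph{ACM Transactions on Algorithms}, 5, Article 11, 2008.

\bibitem{CR}
D.~Ceban and C.~Rosenke.
Linear-time optimal leaf roots beyond 3-leaf powers.
arXiv:2611.31464, 2026.

\bibitem{CK}
M.-S. Chang and M.-T. Ko.
The 3-Steiner root problem.
In \emph{Proceedings of WG}, 2007.

\bibitem{Ducoffe}
G.~Ducoffe.
The 4-Steiner root problem.
In \emph{Proceedings of WG}, 2019. Full version: arXiv:1810.02304.

\bibitem{DLN}
M.~Dupr\'e la Tour, M.~Lafond, and N.~Ndiaye.
Recognizing leaf powers and pairwise compatibility graphs is NP-complete.
In \emph{Proceedings of SODA}, 2026. arXiv:2510.19763.

\bibitem{EH}
D.~Eppstein and E.~Havvaei.
Parameterized leaf power recognition via embedding into graph products.
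\emph{Algorithmica}, 82:2337--2359, 2020. arXiv:1810.02452.

\bibitem{FKW}
M.~Farach, S.~Kannan, and T.~Warnow.
A robust model for finding optimal evolutionary trees.
\emph{Algorithmica}, 13:155--179, 1995.

\bibitem{GW}
F.~Gurski and E.~Wanke.
The NLC-width and clique-width for powers of graphs of bounded tree-width.
\emph{Discrete Applied Mathematics}, 157:583--595, 2009.

\bibitem{Lafond}
M.~Lafond.
Recognizing $k$-leaf powers in polynomial time, for constant $k$.
arXiv:2110.15421, 2021. Also in \emph{Proceedings of SODA}, 2022, and
\emph{ACM Transactions on Algorithms}, 19, Article 35, 2023.

\bibitem{NRT}
N.~Nishimura, P.~Ragde, and D.~M. Thilikos.
On graph powers for leaf-labeled trees.
\emph{Journal of Algorithms}, 42:69--108, 2002.

\bibitem{RSV}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Operations Research Letters}, 32:299--301, 2004.

\end{thebibliography}

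\end{document}
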